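# Super-polynomially slow propagation in the weakly interacting Aubry–André model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Lieb–Robinson velocity of the interacting Aubry–André chain is smaller than any power of the interaction strength. This holds in the entire insulating regime $\lambda>1$, for every Diophantine frequency and every phase, uniformly in the volume and in the number of particles. The main ingredient is a non-perturbative Diophantine estimate for integer combinations of eigenvalues of the almost Mathieu operator. We obtain it by continuing the eigenvalues analytically in the phase.

## 1. Introduction and Main Result

Let $\lambda>0$ and $\theta\in\mathbb T=\mathbb R/\mathbb Z$, and let $\alpha$ be Diophantine: for some $\gamma_*>0$ and $\tau\ge1$,
$$\|p\alpha\|_{\mathbb T}:=\operatorname{dist}(p\alpha,\mathbb Z)\ge\gamma_*|p|^{-\tau},\qquad p\in\mathbb Z\setminus\{0\}.\tag{1.1}$$
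On a finite interval $\Lambda\subset\mathbb Z$, consider spinless fermions with the Hamiltonian
$$H=\sum_{x,x+1\in\Lambda}(c_x^*c_{x+1}+c_{x+1}^*c_x)+2\lambda\sum_{x\in\Lambda}\cos2\pi(\theta+x\alpha)\,c_x^*c_x+\sum_{x\in\Lambda}W_x .\tag{1.2}$$
Write $\mathcal A(X)$ for the algebra generated by $c_x,c_x^*$, $x\in X\cap\Lambda$. An operator is *even* if it is a combination of products of an even number of generators. We assume that each $W_x$ is even and self-adjoint, and that for a fixed $r\ge1$,
$$W_x\in\mathcal A([x,x+r]),\qquad\|W_x\|\le\varepsilon .\tag{1.3}$$
The choice $W_x=\pm\varepsilon\,c_x^*c_xc_{x+1}^*c_{x+1}$ gives the interacting Aubry–André model. We set $A(t)=e^{itH}Ae^{-itH}$.

For $W=0$, (1.2) is the second quantization of the almost Mathieu operator
$$(h_\theta\varphi)(x)=\varphi(x+1)+\varphi(x-1)+2\lambda\cos2\pi(\theta+x\alpha)\,\varphi(x).$$
For almost every $\theta$, its spectrum is absolutely continuous if $\lambda<1$, and it is Anderson localized if $\lambda>1$ [AA80, Jit99].

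How much of this localization survives an interaction at positive particle density is a central question in many-body localization. It has been studied both numerically and experimentally [IORH13, Sch15]. The simulations in [ŽL18] indicate that for moderate $\lambda>1$, an arbitrarily weak interaction restores transport. We show that such transport cannot occur at any finite order in $\varepsilon$, however close $\lambda$ is to $1$.

**Theorem 1.1.** *Let $\lambda>1$ and assume (1.1). For every $n\in\mathbb N$ there is $\varepsilon_0=\varepsilon_0(\lambda,\alpha,r,n)>0$ such that the following holds for $0<\varepsilon\le\varepsilon_0$, every $\theta$, every $\Lambda$ and every interaction satisfying (1.3). If $a<b$, $A\in\mathcal A((-\infty,a])$ is even and $B\in\mathcal A([b,\infty))$, then for all $t\in\mathbb R$,*
$$\|[A(t),B]\|\le6\|A\|\|B\|\exp\Big(-\varepsilon^{\tau+1}\big(b-a-\varepsilon^n|t|\big)\Big).\tag{1.4}$$

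For typical phases we also obtain local conservation laws.

**Theorem 1.2.** *Let $\lambda>1$ and assume (1.1). For almost every $\theta$, every normalized eigenfunction $\varphi$ of $h_\theta$ and every $n\in\mathbb N$, there are $C,\varepsilon_0>0$ such that the following holds under (1.3), for $0<\varepsilon\le\varepsilon_0$ and $\Lambda\supset\mathbb Z\cap[-\varepsilon^{-1},\varepsilon^{-1}]$.*

1. *The occupation number $n_\varphi=c^*(1_\Lambda\varphi)c(1_\Lambda\varphi)$ satisfies $\|n_\varphi(t)-n_\varphi\|\le\varepsilon^{1/3}$ for $|t|\le\varepsilon^{-n}$.*
2. *If each $W_x$ conserves the particle number, then $N_-=\sum_{x<0}c_x^*c_x$ satisfies $\|N_-(t)-N_-\|\le C\log\frac1\varepsilon+\varepsilon^n|t|$ for all $t$.*

**Remark 1.3.** These are operator norm bounds, so they apply to all initial states. The threshold in $\lambda$ is sharp: for $\lambda<1$, transport is ballistic already at $W=0$ (cf. [Las96]). We do not prove that the velocity vanishes for $\varepsilon>0$, and $\varepsilon_0$ is not explicit.

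**Remark 1.4.** The Jordan–Wigner transformation maps even operators on an interval to spin operators on the same interval. So the proof of (1.4) also applies to the XXZ chain with small anisotropy in an Aubry–André field, with arbitrary spin observables $A,B$.

### 1.1. Ideas of the proof

Perturbation theory in $W$ produces the divisors $\sum_jk_jE_j$, where $E_j$ are the eigenvalues of $h_\theta$. Without hopping, these eigenvalues are values of the potential. For such values, Diophantine estimates were obtained by Shi and Wang [SW24] from the linear independence of the translates of a trigonometric polynomial. At fixed $\lambda$, however, the divisors must be controlled for the true eigenvalues.

These are translates $\mathsf E(\theta+x\alpha)$ of one function $\mathsf E$, which has a dense set of jumps. So derivatives in $\theta$ are not available. Instead we use the fact that the Lyapunov exponent is constant on the spectrum. This makes $\mathsf E$ the boundary value of the inverse of a Marchenko–Ostrovskii comb map [MO75].

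Crossing a slit of the comb exchanges two eigenvalues. Multiplying a divisor by boundedly many others therefore removes the long slits in a given small disc. The remaining slits are exponentially short, and a polynomial factor of low degree suppresses them. In this way we carry a lower bound from the complex domain, where the translates are linearly independent, down to the real axis.

With this estimate, a finite normal form turns a suitable interval of length $O(\log\frac1\varepsilon)$ into a barrier. Up to an error $\varepsilon^N$, the Hamiltonian splits there into two commuting halves. Barriers recur at distances $O(\varepsilon^{-\tau})$, with an exponent independent of $N$, and this gives (1.4).

### 1.2. Strong potentials and random potentials

For large $\lambda$ and weak interaction, Mastropietro [Mas17] proved exponential decay of ground state correlations in the interacting Aubry–André model.

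Most results on dynamics concern small perturbations of a classical Hamiltonian. The use of normal forms to obtain transport slower than any power goes back, for quantum chains, to De Roeck and Huveneers [DH14]. For strong random fields, see [Imb16, DGHP24]; the latter uses rare non-resonant regions as barriers. Closest to Theorem 1.1 is the work of McDonough, Lemm and Lucas [MLL25], who obtain a non-perturbatively small velocity in strong random or incommensurate fields. There the hopping is part of the small perturbation.

Away from this limit, De Roeck, Huveneers and Prośniak [DHP23] proved that localization persists for super-polynomial times in a weakly anharmonic *random* chain. In (1.2) there is only one phase to vary. To our knowledge, Theorem 1.1 is the first bound beyond all orders for the interacting quantum chain (1.2) that covers all $\lambda>1$.

### 1.3. Structure of the paper

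Section 2 treats the one-particle operator. Section 3 constructs the barriers and proves the two theorems. The Diophantine estimate is proved in the Appendix.

Throughout, $\lambda>1$ and $\alpha$ are fixed. Constants $C,c>0$ may change from line to line, and never depend on $\varepsilon$, $\Lambda$ or the interaction.

## 2. Linear analysis

### 2.1. The almost Mathieu operator

Let $\Sigma$ be the spectrum of $h_\theta$ and $\mathcal N=\mathcal N_\lambda$ its integrated density of states. Both are independent of $\theta$. We use the following known results.

**(L1)** [JK13]. There is $\gamma>0$ such that
$$\int_{\mathbb T}\sup_t|\langle\delta_x,e^{-ith_\theta}\delta_y\rangle|\,d\theta\le Ce^{-4\gamma|x-y|}.$$

**(L2)** Aubry duality gives $\mathcal N_\lambda(E)=\mathcal N_{1/\lambda}(E/\lambda)$ [AS83]. By the Thouless formula [AS83] and [BJ02], the function
$$g(E)=\int\log|E-E'|\,d\mathcal N(E')-\log\lambda$$
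vanishes on $\Sigma$.

**(L3)** $\mathcal N$ is $\frac12$-Hölder continuous [AJ10], and $\Sigma$ is a Cantor set [AJ09]. On each bounded gap, $\mathcal N\equiv p\alpha\pmod1$ for some $p\ne0$ [DS83]. The length of this gap is at most $Ce^{-c|p|}$ [LYZZ24]. (The last bound is stated there for couplings below $1$ and transfers by duality.)

Sum (L1) against $(1+|x|)^{-2}e^{2\gamma|x-y|}$. For almost every $\theta$ we get
$$\sup_t|\langle\delta_x,e^{-ith_\theta}\delta_y\rangle|\le C_\theta(1+|x|)^2e^{-2\gamma|x-y|}.$$
By the RAGE theorem, $h_\theta$ then has an orthonormal basis of real eigenfunctions $\varphi_j$. The eigenvalues $E_j$ are distinct, since the operator is one-dimensional. Averaging in $t$ shows that $|\varphi_j(x)\varphi_j(y)|$ obeys the same bound. Taking for $x_j$ a maximum point of $|\varphi_j|$, we obtain
$$|\varphi_j(y)|\le C_\theta(1+|x_j|)e^{-\gamma|y-x_j|}.\tag{2.1}$$
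For large $L$, each $\varphi_j$ with $|x_j|\le L$ has at least half of its mass in $[-2L,2L]$. Hence
$$\#\{j:|x_j|\le L\}\le10L.\tag{2.2}$$

### 2.2. The eigenvalue function

A *slit* is a vertical segment symmetric about $\mathbb R$, and its *foot* is its midpoint.

**Lemma 2.1.** *There is an even, $1$-periodic function $\mathsf E$, bounded on horizontal strips and holomorphic off $\mathbb R$ and a countable family of slits, with the following properties. Put $\mathsf E_x(z)=\mathsf E(z+x\alpha)$.*

1. *If $\theta\in\mathbb R$ and $2\theta\notin\alpha\mathbb Z+\mathbb Z$, then both limits $\mathsf E(\theta\pm i0)$ equal the unique energy $\mathsf E(\theta)$ with $\mathcal N(\mathsf E(\theta))=1-2\|\theta\|_{\mathbb T}$.*
2. *Each slit of $\mathsf E_x$ belongs to a pair $\{x,x'\}$, $x'\ne x$, in the following sense. Its foot $z_0$ satisfies $2z_0+(x+x')\alpha\in\mathbb Z$, and its length is at most $Ce^{-c|x-x'|}$. It is also a slit of $\mathsf E_{x'}$, and on it the left limit of either function equals the right limit of the other.*
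3. *For some $Y>2$ we have $\mathsf E(z)=\sum_{m\ge-1}b_me^{2\pi imz}$ on $\operatorname{Im}z>Y-1$, and infinitely many $b_m$ are non-zero.*

*Proof.* We use the classical comb map (cf. [MO75, EY12]). For $\operatorname{Im}E>0$ let
$$w(E)=\frac{i}{2\pi}\Big(\int\log(E-E')\,d\mathcal N(E')-\log\lambda\Big).$$
Since $\operatorname{Re}w'>0$, the map $w$ is injective. It extends continuously to $\mathbb R$, where
$$w=-\frac{1-\mathcal N}2+\frac{ig}{2\pi}.$$
On a bounded gap, $\mathcal N$ is constant, while $g$ is strictly concave and vanishes at the endpoints. So by (L2), $w$ maps the upper half-plane conformally onto the half-strip $\{-\frac12<\operatorname{Re}z<0,\ \operatorname{Im}z>0\}$ with one vertical segment removed for each gap.

For the gap with label $p$, the segment starts at a real point $w_0$ with $2w_0\equiv p\alpha\pmod 1$. By (L3), $g$ is Hölder continuous on $\mathbb R$, and so the segment has height at most $Ce^{-c|p|}$.

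Let $\mathsf E=w^{-1}$. It is real on the vertical sides of the half-strip. Extend it across these sides by Schwarz reflection, and to the lower half-plane by $\mathsf E(\bar z)=\overline{\mathsf E(z)}$. The result is even and $1$-periodic, and (1) holds.

Consider a slit of $\mathsf E$ with foot $w_0$, where $2w_0\equiv p\alpha$. The two one-sided limits at $w_0+iy$ are the two solutions of $g(E)=2\pi|y|$ in the corresponding gap. They are real, so each is unchanged under $y\mapsto-y$. Since
$$\mathsf E(z-p\alpha)=\mathsf E(2w_0-z),$$
the function $\mathsf E(\cdot-p\alpha)$ has the same slit, with the two limits exchanged. This gives (2) with $x'=x-p$.

Above all slits, $\mathsf E$ is holomorphic and periodic, and $\mathsf E(z)\sim\lambda e^{-2\pi iz}$ as $\operatorname{Im}z\to\infty$. If only finitely many $b_m$ were non-zero, $\mathsf E$ would have no jumps. But $\Sigma$ has a gap. This proves (3). ∎

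The next lemma identifies the eigenvalues. It is a quantitative form of a standard duality argument (cf. [AJ10, JKa16]).

**Lemma 2.2.** *Let $2\theta\notin\alpha\mathbb Z+\mathbb Z$. Suppose that $h_\theta\varphi=E\varphi$, $\|\varphi\|=1$ and $|\varphi(x)|\le e^{M-\gamma|x|}$ with $M\ge1$. Then $E=\mathsf E_m(\theta)$ for an integer $m$ with $|m|\le CM$.*

*Proof.* Put $u(s)=\sum_x\varphi(x)e^{2\pi ixs}$. For each real $s$, the sequence $\psi_k=e^{2\pi ik\theta}u(s+k\alpha)$ solves
$$\psi_{k+1}+\psi_{k-1}+2\lambda^{-1}\cos2\pi(s+k\alpha)\,\psi_k=\lambda^{-1}E\psi_k .$$
Since $\operatorname{Im}(\psi_{k+1}\bar\psi_k)$ does not depend on $k$, the continuous function $\operatorname{Im}\big(e^{2\pi i\theta}u(s+\alpha)\overline{u(s)}\big)$ is constant. If it were zero, $v=u/\bar u$ would satisfy $v(s+\alpha)=e^{-4\pi i\theta}v(s)$ almost everywhere. This would force $2\theta\in\alpha\mathbb Z+\mathbb Z$.

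Hence $u$ has no real zeros. Let $m$ be its winding number. The argument of $e^{2\pi i\theta}u(s+\alpha)/u(s)$ stays in $(0,\pi)$ or in $(-\pi,0)$, and its mean is congruent to $2\pi(\theta+m\alpha)$ modulo $2\pi$. So the sign changes of $\operatorname{Re}\psi_k$ have density $2\|\theta+m\alpha\|_{\mathbb T}$. By Sturm oscillation theory and (L2), this density is $1-\mathcal N(E)$. Thus $E=\mathsf E_m(\theta)$.

Finally, $j(y)=\int_0^1\log|u(s+iy)|\,ds$ is convex for $|y|\le\gamma/4\pi$, and $j'(0)=-2\pi m$. In this strip $\log|u|\le CM$, while $\max_{\mathbb R}|u|\ge1$. Lemma A.1 gives $\int_{|y|\le\gamma/8\pi}|j(y)|\,dy\le CM$. By convexity, $|j'(0)|\le CM$. ∎

### 2.3. Diophantine estimates

For $d\in\mathbb N$ and $R\ge2$, let $\mathcal K(d,R)$ be the set of $k:\mathbb Z\to\mathbb Z$ supported in $[-R,R]$ with $0<\sum_x|k_x|\le d$. Put
$$F_k=\sum_xk_x\mathsf E_x .$$

**Theorem 2.3.** *For every $d$ there are $\beta,M_0>0$ such that, if $M\ge M_0$, $R\le e^{M^\beta}$ and $k\in\mathcal K(d,R)$, then*
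$$\operatorname{meas}\{\theta\in\mathbb T:|F_k(\theta)|\le e^{-M}\}\le e^{-M^\beta}.$$

The proof is given in the Appendix.

**Corollary 2.4.** *There is a set $\Theta\subset\mathbb T$ of full measure such that (2.1) and the following hold for $\theta\in\Theta$. For every $d$ and all $L\ge L_0(\theta,d)$,*
$$\Big|\sum_{|x_j|\le L}k_jE_j\Big|\ge e^{-(\log L)^{C(d)}}\qquad\text{whenever }k_j\in\mathbb Z,\quad0<\sum_j|k_j|\le d.\tag{2.3}$$

*Proof.* Apply Theorem 2.3 with $M=(\log R)^{2/\beta}$, $R\in\mathbb N$. Since $\#\mathcal K(d,R)\le(CR)^d$, the Borel–Cantelli lemma applies. For almost every $\theta$ and all large $R$, it gives $|F_k(\theta)|>e^{-M}$ for all $k\in\mathcal K(d,R)$.

By (2.1) and Lemma 2.2, the eigenvalues with $|x_j|\le L$ are of the form $\mathsf E_{m_j}(\theta)$ with $|m_j|\le CL$. The $m_j$ are distinct because the $E_j$ are. Take $R=\lceil CL\rceil$. ∎

### 2.4. Local modes

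To obtain exact commutation in Section 3, we need modes with finite support. Fix $\theta_*\in\Theta$. Write $h=h_{\theta_*}$, and let $\varphi_j,E_j,x_j$ refer to $h$. Set
$$I=[-2L,2L],\qquad J=\{j:|x_j|\le L\}.$$

**Lemma 2.5.** *For large $L$ there are real orthonormal vectors $f_j\in\ell^2(I)$, $j\in J$, and orthogonal projections with $P_-+P_0+P_+=1$ on $\ell^2(\mathbb Z)$, with the following properties. The range of $P_0$ is spanned by the $f_j$, and $P_\pm\delta_x=\delta_x$ for $\pm x>2L$. Moreover, each of*
$$\|f_j-\varphi_j\|,\qquad\|P_-1_{x\ge-L/2}\|,\qquad\|P_+1_{x\le L/2}\|,\qquad\Big\|h-\sum_{j\in J}E_jf_jf_j^*-P_-hP_--P_+hP_+\Big\|$$
*is at most $e^{-cL}$.*

*Proof.* Write $\approx$ for equality up to $e^{-cL}$ in norm. By (2.1) and (2.2), the Gram matrix of the vectors $1_I\varphi_j$, $j\in J$, is $\approx1$. Orthonormalizing them gives $f_j\approx\varphi_j$.

Let $\Pi_\pm$ project onto the span of the $\varphi_j$ with $\pm x_j>L$. Then $1-P_0\approx\Pi_-+\Pi_+$. Estimating Hilbert–Schmidt norms by (2.1) and (2.2), we get $\Pi_-1_{x\ge-L/2}\approx0$ and $\Pi_+1_{x\le L/2}\approx0$. Therefore
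$$T:=(1-P_0)1_{x<0}(1-P_0)\approx\Pi_- .$$
The operator $T$ vanishes on the range of $P_0$ and agrees with $1_{x<0}$ on $\ell^2(\mathbb Z\setminus I)$. Let $P_-$ be its spectral projection for $[\frac12,1]$, and let $P_+=1-P_0-P_-$. The Riesz formula gives $P_\pm\approx\Pi_\pm$. Since $\Pi_\pm$ commute with $h$, all claims follow. ∎

## 3. Many-body analysis

### 3.1. Barriers

Let $I^+=[-2L-r,2L+r]$, and suppose $I^+\cap\mathbb Z\subset\Lambda$. Write $H=H^{\rm in}+H^{\rm out}$, where $H^{\rm in}$ collects the terms of (1.2) whose supports meet $I$. Here the support of $W_x$ is taken to be $[x,x+r]$.

**Proposition 3.1.** *Fix $\theta_*\in\Theta$ and $N\in\mathbb N$. For small $\varepsilon$ there is an integer $L$, with $\log\frac1\varepsilon\le L\le C\log\frac1\varepsilon$, such that the following holds whenever $\|\theta-\theta_*\|_{\mathbb T}\le\varepsilon$. There is an even unitary $U\in\mathcal A(I)$ with $\|U-1\|\le C\varepsilon^{1/2}$ and*
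$$U^*H^{\rm in}U=Y_-+Y_++V,\qquad[Y_-,Y_+]=0,\qquad\|V\|\le\varepsilon^N.\tag{3.1}$$
*The operators $Y_\pm$ and $V$ are even and self-adjoint, and*
$$Y_-\in\mathcal A([-2L-r,2L]),\qquad Y_+\in\mathcal A([-2L,2L+r]),\qquad V\in\mathcal A(I^+).$$

*Proof.* The potentials at $\theta$ and $\theta_*$ differ by $O(\varepsilon)$ at each site. We move this difference into the interaction. So we may assume $\theta=\theta_*$, with $\|W_x\|\le C\varepsilon$. Set
$$m=2N+2,\qquad s=\lceil C_1\log\tfrac1\varepsilon\rceil,\qquad L=C_2s,$$
where first $C_1$, and then the integer $C_2$, are taken large depending on $N$. We repeatedly use that an even operator commutes with any operator built from an orthogonal one-particle subspace.

**Step 1. Truncation.** Let $a_j=c(f_j)$, $n_j=a_j^*a_j$ and $H_0=\sum_{j\in J}E_jn_j$. Denote second quantization by $d\Gamma$. The hopping and potential terms of $H^{\rm in}$ form $d\Gamma(h^{\rm in})$, where
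$$h^{\rm in}=h-1_{x<-2L}\,h\,1_{x<-2L}-1_{x>2L}\,h\,1_{x>2L}.$$
Put $Q_\pm=d\Gamma(P_\pm h^{\rm in}P_\pm)$. The last operator in Lemma 2.5 is unchanged when $h$ is replaced by $h^{\rm in}$, and it has rank $O(L)$. Since $\|d\Gamma(\cdot)\|$ is bounded by the trace norm,
$$\|d\Gamma(h^{\rm in})-H_0-Q_--Q_+\|\le CLe^{-cL}.$$

Next, for $x\in I^+$ define
$$\tilde\delta_x=\sum_{j\in J,\ |x_j-x|\le s}f_j(x)f_j+1_{\{x<-L/2\}}P_-\delta_x+1_{\{x>L/2\}}P_+\delta_x .$$
By (2.1) and Lemma 2.5, $\|\tilde\delta_x-\delta_x\|\le L^C(e^{-\gamma s}+e^{-cL})$.

Each $W_x$ is a polynomial of degree at most $2r+2$ in the $c_y,c_y^*$, with coefficients $O(\varepsilon)$. Let $\tilde W_x$ be the self-adjoint part of the operator obtained by substituting $c(\tilde\delta_y)$ for $c_y$. Among the terms of $H^{\rm in}$, let $W^-$, $W^0$ and $W^+$ be the sums of the $\tilde W_x$ over $x<-L/3$, $|x|\le L/3$ and $x>L/3$, respectively. Then
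$$\|H^{\rm in}-(H_0+W^0)-(Q_-+W^-)-(Q_++W^+)\|\le\varepsilon^{N+1}.\tag{3.2}$$
The operator $W^0$ involves only the modes $f_j$. The operator $W^\pm$ involves only the range of $P_\pm$ and the modes with $\pm x_j\ge L/3-2s$.

**Step 2. The normal form.** A *monomial* is an ordered product, over a set of modes $j\in J$, of one factor $a_j$, $a_j^*$ or $n_j$ for each mode. Its *size* is the number of these modes. Its *diameter* is that of the set of their centers $x_j$. It is *diagonal* if all its factors are of the type $n_j$.

Monomials form a basis. Let $|\cdot|$ be the $\ell^1$ norm of the coefficients in this basis. It dominates the operator norm, and $|XX'|\le C|X||X'|$ for polynomials whose monomials have bounded size.

The monomials of $W^0$ are even, with size at most $2r+2$ and diameter at most $3s$. Also,
$$|W^0|\le\varepsilon L^C\le\varepsilon^{3/4}.$$
A non-diagonal monomial $\mathfrak m$ satisfies $[H_0,\mathfrak m]=\omega(\mathfrak m)\mathfrak m$, where $\omega(\mathfrak m)$ is a non-empty signed sum of distinct $E_j$. If its size is at most $m(2r+2)$, then (2.3) and $L=O(\log\frac1\varepsilon)$ give
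$$|\omega(\mathfrak m)|\ge\varepsilon^{1/4}.\tag{3.3}$$

We look for $S(z)=\sum_{k=1}^mz^kS_k$. For $1\le k\le m$, the coefficient of $z^k$ in $e^{-S(z)}(H_0+zW^0)e^{S(z)}$ is $[H_0,S_k]+R_k$. Here $R_1=W^0$, and for $k\ge2$, $R_k$ is a fixed linear combination of the commutators
$$[\cdots[W^0,S_{k_1}],\dots,S_{k_q}],\qquad k_1+\dots+k_q=k-1,$$
$$[\cdots[[H_0,S_{k_1}],S_{k_2}],\dots,S_{k_q}],\qquad k_1+\dots+k_q=k,\quad q\ge2.$$
Let $Z_k$ be the diagonal part of $R_k$. Define $S_k$ by dividing each non-diagonal term of $R_k$ by $-\omega(\mathfrak m)$. Then $[H_0,S_k]=Z_k-R_k$, and $S_k$ is even and anti-self-adjoint.

Even monomials without a common mode commute. So by induction, the monomials of $R_k$ and $S_k$ have size at most $k(2r+2)$ and diameter at most $3ks$. By (3.3), the same induction gives
$$|R_k|\le C\varepsilon^{1/4+k/2},\qquad|S_k|\le C\varepsilon^{k/2}.$$

Set $U=e^{S(1)}$. For $|z|\le\varepsilon^{-1/2}$ we have $\|S(z)\|\le C$ and $\|H_0+zW^0\|\le CL$. Cauchy's estimate for the Taylor remainder yields
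$$\|U^*(H_0+W^0)U-Z\|\le CL\varepsilon^{(m+1)/2}\le\varepsilon^{N+1},\qquad Z:=H_0+\sum_{k\le m}Z_k.\tag{3.4}$$

**Step 3. The splitting.** The operators $Q_\pm$ commute with $U$. Let $\hat W^\pm$ be the Taylor polynomial of degree $m$ of $e^{-S(z)}W^\pm e^{S(z)}$, evaluated at $z=1$. As in (3.4),
$$\|U^*W^\pm U-\hat W^\pm\|\le\varepsilon^{N+1}.\tag{3.5}$$
Each commutator with $S_k$ extends the set of centers involved by at most $3ks$. So for $C_2$ large, $\hat W^\pm$ involves only the range of $P_\pm$ and the modes with $\pm x_j>L/4$.

Write $Z=Z_-+Z_+$, where $Z_-$ collects the monomials containing a mode with $x_j<0$. Then $Z_-$ involves only modes with $x_j<3ms<L/4$, and $Z_+$ only modes with $x_j\ge0$. Put
$$Y_\pm=Q_\pm+\hat W^\pm+Z_\pm .\tag{3.6}$$
The operators $Z_-$ and $Z_+$ commute because both are diagonal. Every other pair of terms from $Y_-$ and $Y_+$ is built from orthogonal subspaces. Thus $[Y_-,Y_+]=0$.

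The supports are as stated, since $P_\pm$ annihilates $\delta_x$ for $\mp x>2L$. The bound on $V$ follows from (3.2), (3.4) and (3.5). ∎

### 3.2. Proof of Theorem 1.1

Fix one $\theta_*\in\Theta$ and an integer $N\ge n+\tau+2$. By (1.1), consecutive continued fraction denominators of $\alpha$ satisfy $q_{i+1}\le Cq_i^\tau$. So with $\ell=\lceil C\varepsilon^{-\tau}\rceil$, any $\ell$ consecutive points of an orbit of the rotation by $\alpha$ are $\varepsilon$-dense. Choose integers
$$z_i\in[2i\ell,(2i+1)\ell),\qquad\|\theta+z_i\alpha-\theta_*\|_{\mathbb T}\le\varepsilon .$$
Note that $L\ll\ell$. Apply Proposition 3.1, translated by $z_i$, for each $i$ such that $z_i+I^+$ lies in $\Lambda$. This gives operators $U_i$, $Y_{i,\pm}$ and $V_i$. Let $U=\prod_iU_i$.

Let $H_i$ be the sum of the terms of $H$ lying strictly between $z_i+I$ and $z_{i+1}+I$, and put
$$D_i=Y_{i,+}+H_i+Y_{i+1,-}.$$
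At the two ends of $\Lambda$, we omit the missing $Y$ and let $H_i$ contain all remaining terms. Then
$$U^*HU=D+\sum_iV_i,\qquad D=\sum_iD_i .$$
By Proposition 3.1, the $D_i$ commute with each other. Each is supported in an interval of length at most $4\ell$. Hence conjugation by $e^{itD}$ enlarges supports by at most $4\ell$, *for all* $t$.

In particular, $\tilde V_i(t)=e^{itD}V_ie^{-itD}$ is supported in $X_i=[z_i-5\ell,z_i+5\ell]$. Each $X_i$ meets at most $11$ intervals of this family.

Let $G(t)$ solve $iG'=\sum_i\tilde V_i(t)G$ with $G(0)=1$. Then
$$\|[A(t),B]\|=\|[G(t)^*A_tG(t),B']\|,$$
where $A_t=e^{itD}U^*AUe^{-itD}\in\mathcal A((-\infty,a+5\ell])$ and $B'=U^*BU\in\mathcal A([b-\ell,\infty))$.

We may take $t\ge0$. For an interval $X$, let $\Phi_X(t)$ be the supremum of $\|[G(t)^*OG(t),B']\|$ over even $O\in\mathcal A(X)$ with $\|O\|\le1$. The standard Lieb–Robinson inequality for even, time-dependent interactions [NSY18] reads
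$$\Phi_X(t)\le\Phi_X(0)+2\varepsilon^N\sum_{i:\,X_i\cap X\ne\emptyset}\int_0^t\Phi_{X_i}(t')\,dt'.$$
Here $\Phi_X(0)\le2\|B\|$, and $\Phi_X(0)=0$ unless $X$ meets $[b-\ell,\infty)$.

Iterate this inequality. A chain of $k$ successively intersecting intervals $X_i$ can join the two half-lines only if
$$k\ge k_0:=\frac{b-a}{10\ell}-1.$$
If $k_0>0$, there are at most $Ck\,11^k\le C^k$ such chains. Therefore
$$\|[A(t),B]\|\le2\|A\|\|B\|\sum_{k\ge k_0}\frac{(C\varepsilon^Nt)^k}{k!}\le2\|A\|\|B\|\,e^{eC\varepsilon^Nt-k_0}.$$
The final bound is trivial if $k_0\le0$. For small $\varepsilon$ we have $1/(10\ell)\ge\varepsilon^{\tau+1}$ and $eC\varepsilon^N\le\varepsilon^{n+\tau+1}$. This proves (1.4). ∎

### 3.3. Proof of Theorem 1.2

Let $\theta\in\Theta$, and apply Proposition 3.1 with $\theta_*=\theta$ and $N=n+1$. Then
$$U^*HU=H^{\rm out}+Y_-+Y_++V.$$

(1) Up to a phase, $\varphi=\varphi_j$ for some $j$, and $|x_j|\le L/4$ for small $\varepsilon$. By (3.6), $n_j$ commutes with $Y_\pm$ and $H^{\rm out}$. So $\tilde n=Un_jU^*$ satisfies $\|[H,\tilde n]\|\le2\varepsilon^N$. Also $\|\tilde n-n_\varphi\|\le C\varepsilon^{1/2}$. Hence
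$$\|n_\varphi(t)-n_\varphi\|\le C\varepsilon^{1/2}+2\varepsilon^N|t|.$$

(2) All steps in the proof of Proposition 3.1 preserve conservation of the particle number. By (3.6), the operator
$$N'=d\Gamma(1_\Lambda P_-)+\sum_{j\in J,\ x_j<0}n_j$$
then commutes with $Y_\pm$ and $H^{\rm out}$. Moreover, $\|[N',V]\|\le CL\varepsilon^N$ and $\|UN'U^*-N_-\|\le CL$. Therefore
$$\|N_-(t)-N_-\|\le CL(1+\varepsilon^N|t|).$$
Both claims follow for small $\varepsilon$. ∎

## Appendix A. Diophantine estimates

Here we prove Theorem 2.3. We fix $d$, and constants may depend on $\lambda$, $\alpha$ and $d$.

### A.1. Some useful lemmas

The first two lemmas are classical (cf. [Hör94, Section 3.2] and [Lev96, Lecture 11]).

**Lemma A.1.** *Let $\Omega\subset\mathbb C$ be open and connected, and let $\Omega_1,\Omega_2\subset\Omega$ be non-empty compact sets. There is $C$ such that every subharmonic $v\le0$ on $\Omega$ satisfies $\int_{\Omega_1}|v|\le C\inf_{\Omega_2}|v|$, the integral being with respect to area.*

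**Lemma A.2** (Cartan's estimate). *Let $f$ be holomorphic with $|f|\le1$ on $\{|z|<6\}$, and let $\max_{|z|\le3}|f|\ge e^{-M_1}$, where $M_1\ge1$. Then*
$$\operatorname{meas}\{x\in[-1,1]:|f(x)|\le e^{-M_2}\}\le Ce^{-cM_2/M_1}.$$

**Lemma A.3.** *Let $\mathbb D$ be a disc centered on $\mathbb R$, and let $\sigma_i$ be slits with feet $s_i$ and $\sum_i|\sigma_i|^{1/2}<\infty$. Let $u$ be bounded on $\mathbb D$ and holomorphic off $\mathbb R\cup\bigcup_i\sigma_i$, with one-sided limits almost everywhere on the slits. Suppose that $u(x+i0)=u(x-i0)=u(x)$ for almost every real $x$. Then $u=f+e$, where $f$ is holomorphic in $\mathbb D$ and $e$ is the Cauchy integral of the jump of $u$ across the slits in $\mathbb D$.*

*This identity also holds for almost every real $x\in\mathbb D$, and there*
$$|e(x)|\le\sum_i\frac{\mu_i}{|x-s_i|},$$
*where $\mu_i$ is the integral of the modulus of the jump over $\sigma_i\cap\mathbb D$.*

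*Proof.* Only finitely many slits meet $\{|\operatorname{Im}z|>y\}$. Apply Green's formula there against a test function, and let $y\to0$. The two horizontal boundary terms cancel by dominated convergence. So $\bar\partial u=\bar\partial e$ in the sense of distributions, and $u-e$ is holomorphic by Weyl's lemma.

Since $\sum_i\mu_i^{1/2}|x-s_i|^{-1/2}$ is locally integrable, $\sum_i\mu_i/|x-s_i|$ is finite almost everywhere. At such $x$ we can pass to the vertical limit by dominated convergence. ∎

The last lemma expresses the linear independence of the translates of $\mathsf E$.

**Lemma A.4.** *For $k\in\mathcal K(d,R)$ we have $\max_{\operatorname{Im}z=Y}|F_k(z)|\ge R^{-C}$.*

*Proof.* There are finitely many possibilities for the list $k_1,\dots,k_\nu$ of non-zero values of $k$. Fix one, and consider the real analytic function
$$\Psi(y)=\int_0^1\Big|\sum_{i=1}^\nu k_i\,\mathsf E(s+y_i+iY)\Big|^2ds=\sum_m|b_m|^2e^{-4\pi mY}\Big|\sum_{i=1}^\nu k_ie^{2\pi imy_i}\Big|^2$$
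on $\mathbb T^\nu$. If $\Psi(y)=0$, then by Lemma 2.1(3) the inner sum vanishes for infinitely many $m$. By the Skolem–Mahler–Lech theorem [Lec53], some $y_i-y_j$ with $i\ne j$ is then rational.

The zero set of $\Psi$ is a finite union of connected analytic manifolds [BM88]. By Baire's theorem and analyticity, one of the functions $\sin^2\pi q(y_i-y_j)$, $q\in\mathbb N$, vanishes identically on each of them. So for a single $q$, the product $\prod_{i<j}\sin^2\pi q(y_i-y_j)$ vanishes on the zero set of $\Psi$. The Łojasiewicz inequality [BM88] gives
$$\Psi(y)\ge c\prod_{i<j}\|q(y_i-y_j)\|_{\mathbb T}^C .$$
Take $y_i=\xi_i\alpha$, where $\xi_1,\dots,\xi_\nu$ are the points of the support of $k$, and use (1.1). ∎

### A.2. Proof of Theorem 2.3

Let $\rho_0>0$ be a small constant. We consider radii $\rho=2^{-i}\rho_0$, $i\ge0$, and real centers $\theta_0$. Put
$$K=K(\rho)=\rho^{-1/(2\tau)},\qquad\mathcal Q_\rho(\theta_0)=\{z:|\operatorname{Re}z-\theta_0|\le\rho,\ \rho\le\operatorname{Im}z\le2\rho\}.$$

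**Step 1. Removal of the long slits.** Call $x'\ne x$ a *partner* of $x$ if $2z_0+(x+x')\alpha\in\mathbb Z$ for some $z_0\in[\theta_0-10\rho,\theta_0+10\rho]$. Two distinct partners $x',x''$ of $x$ satisfy $\|(x'-x'')\alpha\|_{\mathbb T}\le40\rho$. For $\rho_0$ small, (1.1) then gives
$$|x'-x''|>2K.\tag{A.1}$$
Call a pair of partners *close* if $|x-x'|\le K$. By (A.1), distinct close pairs are disjoint.

Given $k\in\mathcal K(d,R)$, let $X$ be the union of its support and the close pairs that meet it. Let $\Gamma$ be the group generated by the transpositions of these pairs. Then $\#X\le2d$ and $\#\Gamma\le2^d$. Define
$$\mathcal G=\prod_{\pi\in\Gamma}F_{k\circ\pi}.$$
Each $k\circ\pi$ lies in $\mathcal K(d,R+K)$. For $|\operatorname{Im}z|\le Y+1$ we have
$$|\mathcal G|\le C,\qquad|\mathcal G|\le C|F_k|.\tag{A.2}$$

Consider the slits of the functions $\mathsf E_x$, $x\in X$, with feet within $10\rho$ of $\theta_0$. Call such a slit *short* if its pair is not close. Short slits have length at most $Ce^{-cK}<\rho/4$.

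Crossing a slit at a point that lies on no short slit permutes the $\mathsf E_x$, $x\in X$, by an element of $\Gamma$, by Lemma 2.1(2). This leaves $\mathcal G$ unchanged. By Morera's theorem, $\mathcal G$ is therefore holomorphic in $\{|\operatorname{Re}z-\theta_0|<10\rho\}$ off $\mathbb R$ and the short slits.

**Step 2. A lower bound at height $\rho$.** Let $a(\rho,R)$ be the supremum, over $\theta_0$ and $k\in\mathcal K(d,R)$, of the mean value of $\log^+(1/|F_k|)$ on $\mathcal Q_\rho(\theta_0)$. We claim that for some $C_*\ge1$,
$$a(\rho,R)\le\rho^{-C_*}\log R.\tag{A.3}$$

By Lemmas A.4 and A.1, the integral of $\log^+(1/|F_k|)$ over one period of the strip $|\operatorname{Im}z-Y|\le\frac12$ is at most $C\log R$. The same holds for each factor of $\mathcal G$ at the scale $\rho_0$. Apply Lemma A.1 to $\log|\mathcal G|-C$ on the rectangle
$$\{|\operatorname{Re}z-\theta_0|<2\rho_0,\ \rho_0/4<\operatorname{Im}z<Y+1\}.$$
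With (A.2), this gives $a(\rho_0,R)\le C\log R$.

At a general scale $\rho$, apply Lemma A.1 on $\{|\operatorname{Re}z-\theta_0|<2\rho,\ \rho/4<\operatorname{Im}z<3\rho\}$, with the compact sets $\mathcal Q_{\rho/2}(\theta_0)$ and $\mathcal Q_\rho(\theta_0)$. After rescaling, this configuration does not depend on $\rho$. Hence
$$a(\rho/2,R)\le C\big(1+a(\rho,R+K(\rho))\big).$$
Since $K(\rho)\le1/\rho$, iteration gives $a(\rho,R)\le C^{i+1}\log(R+2/\rho)$ for $\rho=2^{-i}\rho_0$. This implies (A.3).

**Step 3. Removal of the short slits.** Let $\beta=1/(24\tau C_*)$. For large $M$, choose $\rho$ with
$$M^{-1/(4C_*)}\le\rho<2M^{-1/(4C_*)}.$$
Then $K$ is comparable to $M^{3\beta}$. Since $\log R\le M^\beta$, (A.3) gives $a(\rho,R+K)\le M^{1/2}$. Thus
$$|\mathcal G(z_1)|\ge\exp(-2^dM^{1/2})\quad\text{for some }z_1\in\mathcal Q_\rho(\theta_0).\tag{A.4}$$

List the short slits as $\sigma_i$. Let $s_i$ be their feet, and let $p_i=|x-x'|>K$ be the distances in the corresponding pairs. By (A.1), any interval of length $K$ contains at most $4d$ of the numbers $p_i$. With a large constant $C'$, set
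$$P(z)=\prod_{p_i\le C'M}\Big(\frac{z-s_i}{20\rho}\Big)^{\lceil C'M/p_i\rceil}.$$
Then
$$\deg P\le\frac{CM\log M}{K}\le CM^{1-3\beta}\log M.$$
On the disc $\mathbb D=\{|z-\theta_0|<8\rho\}$, each factor has modulus at most $1$. At $z_1$, each linear factor has modulus at least $1/20$. So (A.4) gives
$$|P\mathcal G(z_1)|\ge2\exp(-M^{1-2\beta}).\tag{A.5}$$

Apply Lemma A.3 to $u=P\mathcal G$ on $\mathbb D$, and write $P\mathcal G=f+e$. We have $|\sigma_i|\le Ce^{-cp_i}$ and $p_i>K\gg\log\frac1\rho$. So $|P|\le e^{-cC'M/2}$ on $\sigma_i\cap\mathbb D$ when $p_i\le C'M$. When $p_i>C'M$ we use only $|P|\le1$. In both cases,
$$\mu_i\le Ce^{-cp_i/2}e^{-cC'M/2}.$$
For $C'$ large, this gives
$$\sum_i\mu_i^{1/2}\le e^{-2M},\qquad\sum_i\mu_i\le e^{-4M}.\tag{A.6}$$

By (A.6), the area integral of $|e|$ over $\mathbb D$ is at most $C\rho e^{-4M}$. The mean value inequality then gives $|f|\le C$ on $\{|z-\theta_0|<6\rho\}$. Also $|e(z_1)|\le C\rho^{-1}e^{-4M}$, so $|f(z_1)|\ge\exp(-M^{1-2\beta})$ by (A.5). On $\Delta=[\theta_0-\rho,\theta_0+\rho]$, Lemma A.2 yields
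$$\operatorname{meas}\{\theta\in\Delta:|f(\theta)|\le e^{-M/2}\}\le C\rho\exp(-cM^{2\beta}).$$
By Lemma A.3 and (A.6), $\int_\Delta|e|^{1/2}\le Ce^{-2M}$. Hence
$$\operatorname{meas}\{\theta\in\Delta:|e(\theta)|>e^{-M}\}\le e^{-M}.$$

If $|F_k(\theta)|\le e^{-M}$ and $|e(\theta)|\le e^{-M}$, then (A.2) gives $|f(\theta)|\le Ce^{-M}\le e^{-M/2}$. Covering $\mathbb T$ by $O(1/\rho)$ intervals $\Delta$, we conclude that
$$\operatorname{meas}\{\theta\in\mathbb T:|F_k(\theta)|\le e^{-M}\}\le C\exp(-cM^{2\beta})+C\rho^{-1}e^{-M}\le e^{-M^\beta}$$
for large $M$. This proves Theorem 2.3. ∎
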